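\documentclass[aps,pre,amsmath,amssymb,eqsecnum,preprint]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{Anomalous scaling in compressible kinematic magnetohydrodynamics:\\
Summation of all orders in the limit of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive magnetic field is considered in a compressible flow governed by the Navier--Stokes equation. The random force has the spectrum $k^{4-d-y}$, and its longitudinal part has the relative amplitude $\alpha$. The anomalous exponents are the critical dimensions $\Delta_{nl}$ of the rank-$l$ tensors built of $n$ magnetic fields; they have been known to first order in $y$. We sum their expansion to all orders in the limit of large space dimension $d$, where anomalous scaling survives. The result is $\Delta_{nl}=-(n-l)\zeta/2-n(n-1)h/2$, where $h=\alpha y/3+(1-\alpha)y^2/[6(6-y)]$ and $\zeta$ is the positive root of $\zeta(3\zeta+6-y)(3\zeta+12-2y)=y(4-y)(6-y)$. Two features are absent from the one-loop approximation. The scaling is anomalous at $d=\infty$ even for solenoidal forcing, and at the physical value $y=4$ the exponents become independent of both $\alpha$ and $l$: $\Delta_{nl}=-2n(n-1)/3$. For an incompressible fluid the same formula holds with $h=0$.
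\end{abstract}

\maketitle

\section{Introduction}

Magnetic fluctuations in turbulent conducting fluids are strongly intermittent. Their moments depend on the ratio of the outer and inner scales through exponents that are nonlinear in the order of the moment. The simplest setting in which these exponents can be calculated is the kinematic one, where the field is too weak to act on the flow.

Most of the analytic results concern the Kazantsev--Kraichnan ensemble of Gaussian velocities, white in time \cite{FGV}. There the pair correlation function can be found exactly \cite{V96}, and the higher exponents follow from the renormalization group (RG) and the operator product expansion (OPE) \cite{ALM,AG}. For a velocity obeying the Navier--Stokes (NS) equation less is known:

(i) For a compressible fluid, Antonov and Kostenko \cite{AK15} identified the exponents with the critical dimensions $\Delta_{nl}$ of tensor powers of the field, and calculated them to first order in the forcing exponent $y$. They used the velocity model of \cite{ANU}, which they had applied earlier to scalar admixtures \cite{AK14}.

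(ii) That analysis was extended to the vicinity of $d=4$, again in one loop \cite{d4}. A two-loop study of the compressible velocity model itself was reported in \cite{H18}.

(iii) For an incompressible fluid, the exponents are known in two loops for the scalar field \cite{AAHK} and, at $d=3$, for the magnetic field \cite{JJR}.

Since the physical value is $y=4$, it is desirable to go beyond any finite order. A natural possibility is the limit of large $d$ \cite{FFR}, which gave exponents exact in the roughness parameter for Kraichnan's scalar model \cite{CFKL}. Adzhemyan {\it et al.} \cite{A08} observed that in this limit the scalar products of different loop momenta drop out of the NS diagrams. With this rule the correction exponent $\omega$ of the incompressible model has been calculated in three, four and five loops \cite{A08,A24,A26}.

In this paper we use the same rule to sum the whole series for the dimensions $\Delta_{nl}$ of the compressible model at $d=\infty$, for all $n$, $l$ and $\alpha$. The limit is nontrivial, because the one-loop dimensions of \cite{AK15} remain nonlinear in $n$ as $d\to\infty$. The result is given by Eqs.~(\ref{main})--(\ref{zeta}). To our knowledge, none of its terms beyond the first order has been given before.

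The summation relies on the stochastic Lagrangian representation of viscous transport \cite{CI,Eyink}. The graphs that arise are the trees and ``aromas'' of the theory of Butcher series \cite{MV}. The mechanism that makes the logarithm of the Jacobian Gaussian is the one known for traces of non-Hermitian random matrices \cite{RS}.

Section~\ref{sec:model} describes the model and its Lagrangian formulation. In Sec.~\ref{sec:diag} we select the diagrams that survive at $d=\infty$ and derive an equation for the pair dispersion. Section~\ref{sec:fp} deals with the fixed point. In Sec.~\ref{sec:op} we calculate the dimensions and test the result. Section~\ref{sec:ope} describes the consequences for the inertial range, and Sec.~\ref{sec:conc} concludes. Two technical derivations are placed in the appendices.

\section{The Model}\label{sec:model}

\subsection{The velocity ensemble and the MHD equation}

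With $\nabla_t=\partial_t+v_k\partial_k$, the velocity obeys \cite{ANU,AK15}
\begin{align}
\nabla_t v_i&=\nu(\delta_{ik}\partial^2-\partial_i\partial_k)v_k+u_0\nu\,\partial_i\partial_kv_k-\partial_i\phi+f_i,\label{NS}\\
\nabla_t\phi&=-c_0^2\,\partial_iv_i .
\end{align}
Here $\nu$ and $u_0\nu$ are the bare viscosities, $c_0$ is the speed of sound, and $\phi/c_0^2$ is the logarithm of the fluid density. The force is Gaussian, with zero mean and
\begin{equation}
\langle f_i(t,{\bf x})f_j(t',{\bf x}')\rangle=\delta(t-t')\,D_0\!\int_{k>m}\!\frac{d{\bf k}}{(2\pi)^d}\,k^{4-d-y}\,
\bigl[\delta_{ij}+(\alpha-1)\hat k_i\hat k_j\bigr]e^{i{\bf k}\cdot({\bf x}-{\bf x}')},
\label{force}
\end{equation}
where $\hat{\bf k}={\bf k}/k$, $\alpha\ge0$, $0<y<4$, and $1/m$ is the integral scale. The magnetic field, measured in units of its uniform mean value, satisfies
\begin{equation}
\partial_tB_i+\partial_k(v_kB_i-B_kv_i)=w_0\nu\,\partial^2B_i,\qquad \partial_iB_i=0,\qquad\langle{\bf B}\rangle={\bf e},
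\label{mhd}
\end{equation}
with a unit vector ${\bf e}$.

The integral in (\ref{force}) is the product of an average over the directions $\hat{\bf k}$ and the radial integral
\begin{equation}
\int_k\equiv D\int_m^\infty dk\,k^{3-y},\qquad D=\frac{D_0S_d}{(2\pi)^d}\equiv\nu^3\Lambda^y,
\end{equation}
where $S_d$ is the area of the unit sphere and $1/\Lambda$ is the viscous scale. As in \cite{A08}, the limit $d\to\infty$ is taken at fixed $D$. We also keep $\alpha$ fixed.

\subsection{Renormalization and the one-loop dimensions}\label{sec:known}

The composite operators of interest are
\begin{equation}
F_{nl}=(\boldsymbol\lambda\cdot{\bf B})^l\,({\bf B}\cdot{\bf B})^{(n-l)/2},\qquad 0\le l\le n,\quad n-l\ \text{even}.
\end{equation}
The constant complex vector $\boldsymbol\lambda$ obeys $\boldsymbol\lambda\cdot\boldsymbol\lambda=0$, which selects the traceless tensor of rank $l$. We use the following results of \cite{ANU,AK14,AK15}.

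(a) After a diffusion term for $\phi$ is added, the model is multiplicatively renormalizable, and so is each $F_{nl}$. The renormalization constants do not depend on $c_0$. They can be calculated at $c_0=0$, where $\phi$ drops out of (\ref{NS}).

(b) Let $\hat g,u,w$ be the renormalized counterparts of $D/\nu^3,u_0,w_0$. For small $y$ there is an infrared (IR) attractive fixed point
\begin{equation}
\hat g_*=\frac{4dy}{3(d-1)}+O(y^2),\qquad u_*=1+O(y),\qquad w_*=1+O(y),
\label{FP}
\end{equation}
with a nondegenerate stability matrix. The dimension of the frequency is exactly $z=2-y/3$.

(c) The anomalous dimension of $F_{nl}$ at this point is
\begin{align}
\Delta_{nl}&=\frac{y\,(Q_1+\alpha Q_2)}{6(d-1)(d+2)}+O(y^2),\label{oneloop}\\
Q_1&=-n(n+d)(d-1)+(d+1)\,l(l+d-2),\nonumber\\
Q_2&=-n(n+nd-d)(d-1)+l(l+d-2).\nonumber
\end{align}

Our field is dimensionless, so that $\Delta_{11}=0$, and our $\Delta_{nl}$ is the quantity $\gamma^*_{nl}$ of \cite{AK15}. In that paper $n$ times the dimension of a differently normalized field is added to it. The arXiv version prints $l(l+d+2)$ in $Q_{1,2}$; the condition $\Delta_{11}=0$ requires $l(l+d-2)$, and the difference disappears at $d=\infty$.

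The RG equation for the mean value gives
\begin{equation}
\langle F_{nl}\rangle\propto(m/\Lambda)^{\Delta_{nl}},\qquad m\ll\Lambda.
\label{RG}
\end{equation}
We shall see that all the diagrams have limits as $d\to\infty$. The limiting theory therefore obeys the RG equations with the limiting RG functions, and its dimensions can be read off from (\ref{RG}) once $\langle F_{nl}\rangle$ has been summed.

\subsection{The Lagrangian formulation}

We put $c_0=0$ and $u_0=w_0=1$. The latter choice is justified in Sec.~\ref{sec:fp}. The equations become
\begin{equation}
(\nabla_t-\nu\partial^2)v_i=f_i,\qquad(\nabla_t-\nu\partial^2)B_i=B_k\partial_kv_i-B_i\partial_kv_k .
\end{equation}
Let ${\bf v}=0$ and ${\bf B}={\bf e}$ at the time $t-T$; at the end $T\to\infty$. Introduce the backward paths
\begin{equation}
d{\bf X}(\tau)=-{\bf v}(t-\tau,{\bf X}(\tau))\,d\tau+\sqrt{2\nu}\,d{\bf W}(\tau),\qquad{\bf X}(0)={\bf x},
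\end{equation}
where ${\bf W}$ is a standard Brownian motion. The average over ${\bf W}$ is denoted by $\E$, and the average at given ${\bf W}(\tau'\le\tau)$ by $\E_\tau$.

By the Feynman--Kac formula, the velocity on a path is the conditional mean of the force accumulated along the remainder of the path. Hence
\begin{equation}
{\bf X}(\tau)={\bf x}+\sqrt{2\nu}\,{\bf W}(\tau)-\int_0^\tau\! d\tau'\,\E_{\tau'}\!\int_{\tau'}^T\! ds\,{\bf f}(t-s,{\bf X}(s)).
\label{X}
\end{equation}
Differentiation with respect to ${\bf x}$ gives, for the matrix $J_{ij}=\partial X_i/\partial x_j$,
\begin{equation}
J(\tau)=1-\int_0^\tau\! d\tau'\,\E_{\tau'}\!\int_{\tau'}^T\! ds\,A(s)J(s),\qquad A_{ij}(s)=\partial_jf_i(t-s,{\bf X}(s)).
\label{J}
\end{equation}
The magnetic field is given by the stochastic Cauchy formula \cite{Eyink}
\begin{equation}
{\bf B}(t,{\bf x})=\E\bigl[e^{L}\,U\bigr]{\bf e},\qquad U=J(T)^{-1},\quad L=\ln\det J(T).
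\label{B}
\end{equation}
Thus $U$ describes the stretching of field lines and $L$ the change of volume.

The field $\rho=\E e^L$ solves $\partial_t\rho+\partial_k(v_k\rho)=\nu\partial^2\rho$ with the initial value 1. It is the density of a passive admixture, and by homogeneity
\begin{equation}
\langle\E e^L\rangle=1 .
\label{mass}
\end{equation}
A product of $n$ fields (\ref{B}) is an average over $n$ independent Brownian motions, which we call replicas and label by $a=1,\dots,n$. From now on the angular brackets include all Brownian averages.

\section{Diagrams in the limit $d\to\infty$}\label{sec:diag}

\subsection{The selection rules}

Iteration of (\ref{X}) and (\ref{J}) generates the ordinary perturbation series in the force. We call each occurrence of ${\bf f}$ a {\it node}. A node has a time $s$, a momentum ${\bf k}$, a vector index, and the factor $e^{i{\bf k}\cdot{\bf X}(s)}$ on its own path.

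Expanding this exponential in the last term of (\ref{X}) produces new nodes, whose vectors are contracted with ${\bf k}$. We call them {\it attached children} of the given node, which is their {\it parent}. A conditional average $\E_{\tau'}$ is represented by an independent continuation of the Brownian path. So the path of a child branches off the path of its parent at a time $\tau'$, which is integrated over.

Iteration of (\ref{J}) produces matrix products $A(s_1)\cdots A(s_p)$ with $A_{ij}=if_ik_j$. In such a product the vector of each node is contracted with the momentum of the preceding one, which is again called its parent.

In $U$ these products form open {\it chains}. The first node of a chain, its {\it root}, has no parent and carries the index of $B_i$. The last node, its {\it tip}, has its momentum contracted with ${\bf e}$. In $L$ the trace closes the product into a {\it cycle}, so each term of $L$ contains exactly one cycle. All nodes of chains and cycles carry trees of attached children.

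Averaging over the force joins the nodes in {\it pairs}. A pair has a common time, opposite momenta $\pm{\bf k}$, the integral $\int_k$, and the tensor $\delta_{ij}+(\alpha-1)\hat k_i\hat k_j$. The Brownian average gives the exponential of a nonpositive quadratic form in the momenta.

Keep $T$ finite and introduce a temporary ultraviolet cutoff. All integrals then extend over bounded domains, and $d$ enters only through angular averages and traces of the unit matrix. For independent random directions, $\hat{\bf k}\cdot\hat{\bf k}'=O(d^{-1/2})$, and the quantities $\sqrt d\,\hat{\bf k}\cdot{\bf e}$ tend to independent standard normal variables, together with all their moments. This gives three rules for $\langle F_{nl}\rangle$.

(R1) {\it A nonempty chain survives only in a factor ${\bf B}\cdot{\bf B}$ in which both chains are nonempty and their roots form a pair.}

Indeed, each nonempty chain has the factor ${\bf k}\cdot{\bf e}=O(d^{-1/2})$ at its tip. A positive power of $d$ can come only from a closed loop of vector indices. Only roots can lie on such a loop, because all other vectors are contracted with momenta. A loop through $j$ factors ${\bf B}\cdot{\bf B}$ gives one factor $d$ and involves $2j$ tips, so it is $O(d^{1-j})$. Thus no diagram grows with $d$, and a diagram survives only if all its nonempty chains lie on loops with $j=1$.

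(R2) {\it The parents of the two nodes of any other pair either coincide or form a pair. The tensor of the pair reduces to $\delta_{ij}$, unless the parents belong to this very pair, in which case it reduces to $\alpha\delta_{ij}$.}

Indeed, if the parents have momenta ${\bf q}$ and ${\bf q}'$, the contraction is ${\bf q}\cdot{\bf q}'+(\alpha-1)({\bf q}\cdot\hat{\bf k})({\bf q}'\cdot\hat{\bf k})$. It has a nonzero limit only for ${\bf q}'=\pm{\bf q}$, and its second term only if in addition ${\bf q}=\pm{\bf k}$.

(R3) {\it The Brownian factor is a product over pairs.} A pair at time $s$, whose two paths separated at time $\tau_0$, contributes $\exp[-2\nu k^2(s-\tau_0)]$. The cross terms of the quadratic form contain ${\bf k}\cdot{\bf k}'$ and disappear.

By (R2) we can draw an arrow from each non-root pair to the pair containing its parents. At most one arrow leaves each pair, so {\it each connected component of this graph contains either one root pair or one closed circuit of arrows, and never both.} By (R3) the value of a diagram is the product of the values of its components.

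We can now let $T\to\infty$. This limit commutes with $d\to\infty$ in each order. In the stationary diagrams the time integrals produce denominators which are sums of squared momenta, and their singularities are uniformly integrable once $d$ is large compared with the order.

\subsection{Summation of the trees: pair dispersion}

Consider a pair with momenta $\pm{\bf k}$ and time $s$, whose paths separated at $\tau_0$. Suppose that its attached children are paired among themselves; this will be so in all the components that we have to evaluate.

These children come from $e^{i{\bf k}\cdot{\bf Y}}$, where ${\bf Y}$ is the difference of the last terms of (\ref{X}) on the two paths. The term $(i{\bf k}\cdot{\bf Y})^{2j}/(2j)!$ has $(2j-1)!!$ pairings, and by (R2) and (R3) the subtrees of different child pairs factorize. The sum is therefore an exponential. Together with the Brownian factor it equals
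\begin{equation}
\exp\{-k^2R(s-\tau_0)/2\},
\label{dress}
\end{equation}
where $R$ is the mean square separation of the paths per component. It is the sum of the Brownian term $4\nu(s-\tau_0)$ and the contribution of a single child pair.

The child pair carries its own factor (\ref{dress}). After the integration over its momentum it gives $\Phi(R)$, where
\begin{equation}
\Phi(R)=\int_k e^{-k^2R/2}.\qquad\text{We also put}\qquad K(\tau)=\int_\tau^\infty ds\,\Phi(R(s)).
\end{equation}
Let $\tau_0=0$, and let the two children branch off at the times $\tau_1$ and $\tau_2$. Their common force time exceeds $\max(\tau_1,\tau_2)$. If they branch off the same path, their own paths separate at $\min(\tau_1,\tau_2)$, which gives $K(|\tau_1-\tau_2|)$. If they branch off different paths, their paths have been separate since the time 0, which gives $K(\max(\tau_1,\tau_2))$ with the opposite sign. Thus
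\begin{equation}
R(\tau)=4\nu\tau+2\int_0^\tau\!\!\int_0^\tau d\tau_1d\tau_2\,\bigl[K(|\tau_1-\tau_2|)-K(\max(\tau_1,\tau_2))\bigr].
\end{equation}
One differentiation gives $R'=4\nu+4\int_0^\tau K-4\tau K(\tau)$, and a second one gives
\begin{equation}
R''=4\tau\,\Phi(R),\qquad R(0)=0,\quad R'(0)=4\nu .
\label{R}
\end{equation}

A pair on a chain or a cycle will have an extra factor $k^2$. Its weight is
\begin{equation}
G(\tau)=\int_k k^2e^{-k^2R(\tau)/2}=-2\Phi'(R(\tau)).
\label{G}
\end{equation}
Without the ultraviolet cutoff, $\tau\Phi$ and $\tau^2G$ behave as $\tau^{y/2-1}$ at small $\tau$. They are integrable, so the cutoff can be removed from (\ref{R}) and from the final formulas below. The function $R$ is increasing and convex. For $m>0$ the functions $\Phi$ and $G$ decay exponentially at large $\tau$, and
\begin{equation}
\nu_e\equiv R'(\infty)/4=\nu+\int_0^\infty d\tau\,K(\tau)
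\label{nue}
\end{equation}
is finite.

\section{Fixed point and the scaling solution}\label{sec:fp}

We first show that $u_*=w_*=1$ at $d=\infty$ in all orders. At $u_0=w_0=1$, the mean response function of either ${\bf v}$ or ${\bf B}$ at momentum ${\bf p}$ is the average of $e^{i{\bf p}\cdot({\bf X}(\tau)-{\bf x})}$ times a matrix. This matrix is a sum of chains, multiplied by $e^L$ in the magnetic case.

A nonempty chain ends in the product of a loop momentum with a fixed polarization vector. There is no closed index loop to compensate this small factor, whether the polarization is longitudinal or transverse. So only empty chains survive.

The trees attached to ${\bf p}$ form a component in which ${\bf p}$ plays the part of the root. The cycles lie in other components and sum to unity by (\ref{mass}). Summing the trees as before, we obtain in all cases
\begin{equation}
\delta_{ij}\exp\Bigl\{-p^2\Bigl[\nu\tau+\frac12\int_0^\tau\!\!\int_0^\tau d\tau_1d\tau_2\,K(|\tau_1-\tau_2|)\Bigr]\Bigr\}.
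\end{equation}
The quantity (\ref{nue}) is thus the common effective value of the two viscosities and the magnetic diffusivity. A single counterterm renormalizes all three, so the line $u=w=1$ is invariant under the RG flow. The series (\ref{FP}) are unique because the stability matrix is nondegenerate. Hence the fixed point lies on this line.

For $m=0$ we have $\Phi=\Phi_0R^{-q}$, with $q=2-y/2$ and $\Phi_0=2^{q-1}\Gamma(q)D$. Equation (\ref{R}) then has the power solution
\begin{equation}
R=R_*\tau^a,\qquad a=\frac{3}{1+q}=\frac{6}{6-y}=\frac2z,\qquad R_*^{1+q}=\frac{4\Phi_0}{a(a-1)} .
\label{power}
\end{equation}
On this solution $G=2q\Phi/R=qR''/(2\tau R)$, that is,
\begin{equation}
G(\tau)=\frac{b}{\tau^3},\qquad b=\frac{q\,a(a-1)}{2}=\frac{3y(4-y)}{2(6-y)^2}.
\label{b}
\end{equation}

Linearizing (\ref{R}) with $\delta R/R\propto\tau^{-\omega/z}$ gives
\begin{equation}
\omega^2-(2+y/3)\,\omega+y\,(2-y/3)=0 .
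\label{omega}
\end{equation}
Both roots have positive real parts. In Appendix~\ref{app:as} we show that, for every $0<y<4$, the solution of (\ref{R}) follows (\ref{power}) between the viscous and the integral times. The ratio of these times is $(\Lambda/m)^z$, and
\begin{equation}
\ln\frac{\nu_e}{\nu}=\frac y3\ln\frac\Lambda m+O(1),\qquad
\int_0^\infty d\tau\,\tau^2G(\tau)=zb\,\ln\frac\Lambda m+O(1).
\label{as1}
\end{equation}

\section{Composite fields and their dimensions}\label{sec:op}

\subsection{Ladders and cycles}

Substitute (\ref{B}) into $\langle F_{nl}\rangle$ and consider the two kinds of components.

{\it Components with a root pair.} By (R1), the roots belong to the two replicas of one factor ${\bf B}\cdot{\bf B}$. The component consists of these two chains and their trees, so it contains exactly two tips. The normal variable $\sqrt d\,\hat{\bf k}\cdot{\bf e}$ of each tip must occur twice, hence the tips form a pair.

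The parents of the tips lie in different chains and cannot coincide, so by (R2) they also form a pair. Continuing up to the roots, we find that the chains have equal length and are joined rung by rung. Each rung has the factor $k^2$; for the last rung it arises as $d\,({\bf k}\cdot{\bf e})^2$, with $d$ supplied by the root pair. We denote the sum of these ladders, including the empty one, by $N$.

{\it Components with a circuit.} A circuit of $p$ pairs contains $2p$ nodes. Every cycle of nodes in the component winds around this circuit, and so has the length $p$ or $2p$. Hence the component contains at most two cycles, that is, at most two factors $L$. All joint cumulants of $L_1,\dots,L_n$ of order higher than two therefore vanish. It follows that
\begin{equation}
\Bigl\langle\prod_{a=1}^n e^{L_a}\Bigr\rangle=\exp\Bigl\{\sum_a\Bigl[\langle L_a\rangle+\tfrac12{\rm Var}\,L_a\Bigr]+\frac{n(n-1)}2\,C\Bigr\},\qquad C={\rm Cov}(L_1,L_2).
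\end{equation}
The square bracket vanishes by (\ref{mass}), already at finite $T$. Thus the components confined to one replica need not be calculated.

In the components that contribute to $C$, the two cycles have the same length $p$ and are joined node by node. This can be done in $p$ ways, which differ by cyclic shifts. Each rung again has the factor $k^2$, and by (R2) an additional factor $\alpha$ appears for $p=1$ only.

Since different components factorize, we obtain
\begin{equation}
\langle F_{nl}\rangle=(\boldsymbol\lambda\cdot{\bf e})^l\,N^{(n-l)/2}\exp\{n(n-1)C/2\}.
\label{mom}
\end{equation}

In both $N$ and $C$, the nodes of chains and cycles are paired with each other. The attached children are thus paired among themselves, as assumed in (\ref{dress}).

Moreover, every rung joins two {\it different} replicas, whose paths separated at the time 0. Its weight is $G(s)$, whatever the branching times inside each replica may be. These times can therefore be integrated out as if there were no branching, that is, with $\E_{\tau'}$ omitted in (\ref{J}):
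\begin{equation}
J(\tau)=1-\int_0^Tds\,\min(\tau,s)\,A(s)J(s).
\label{J0}
\end{equation}
For this equation Appendix~\ref{app:det} gives
\begin{align}
U&=\sum_{p\ge0}\ \int_{0<s_1<\dots<s_p}\!\!d^ps\;s_1(s_2-s_1)\cdots(s_p-s_{p-1})\,A(s_1)\cdots A(s_p),\label{U}\\
L&=\sum_{p\ge1}\frac{(-1)^p}{p}\int d^ps\,\prod_{j=1}^p\min(s_j,s_{j+1})\,\Tr A(s_1)\cdots A(s_p),\qquad s_{p+1}=s_1 .\label{L}
\end{align}

\subsection{Stretching of the field lines}

Joining two series (\ref{U}) rung by rung squares the time factors and replaces each matrix $A$ with $G$. Hence $N=N(0)$, where
\begin{equation}
N(\tau)=1+\int_\tau^\infty ds\,(s-\tau)^2\,G(s)\,N(s).
\label{N}
\end{equation}
The series converges, since it is bounded by $\exp\int s^2G\,ds$.

Equation (\ref{N}) implies $N'''=-2GN$. In the range where (\ref{b}) holds, its power solutions $\tau^{-\mu}$ satisfy
\begin{equation}
\mu(\mu+1)(\mu+2)=2b .
\label{mu}
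\end{equation}
This equation has exactly one positive root. Appendix~\ref{app:as} shows that this root governs the asymptotic behavior:
\begin{equation}
\ln N=z\mu\,\ln(\Lambda/m)+O(1).
\label{as2}
\end{equation}

\subsection{Change of volume}

Joining two series (\ref{L}) gives, for each $p$, the coefficient $p\cdot p^{-2}$. With the integral operator ${\cal K}$ of kernel $\min(s,s')^2\,G(s')$, we have
\begin{equation}
C=\alpha\Tr{\cal K}+\sum_{p\ge2}\frac1p\Tr{\cal K}^p=(\alpha-1)\Tr{\cal K}-\ln\det(1-{\cal K}).
\label{Cdet}
\end{equation}

This determinant can be found exactly, including the viscous and the integral ranges. Put $\psi=R'/4\nu$. By (\ref{R}) and (\ref{G}),
\begin{equation}
\psi'(\tau)=\frac\tau\nu\,\Phi(R(\tau))=2\tau\int_\tau^\infty ds\,G(s)\psi(s),\qquad\psi(0)=1 .
\end{equation}
Integration gives
\begin{equation}
\psi=1+{\cal K}\psi .
\label{psi}
\end{equation}
Since $1\le\psi\le\nu_e/\nu$, we have ${\cal K}\psi\le(1-\nu/\nu_e)\psi$. The kernel is positive, so the spectral radius of ${\cal K}$ is less than unity. The series (\ref{Cdet}) thus converges for any Reynolds number.

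In the variable $s^2$, Eq.~(\ref{psi}) is the scalar case of (\ref{J0}), with $A=-G/2s$. The identity (\ref{L}) then reads $\ln\psi(\infty)=-\ln\det(1-{\cal K})$. Therefore
\begin{equation}
C=\ln\frac{\nu_e}{\nu}+(\alpha-1)\int_0^\infty d\tau\,\tau^2G(\tau).
\label{C}
\end{equation}

Equations (\ref{R}), (\ref{G}), (\ref{mom}), (\ref{N}) and (\ref{C}) determine all the moments at $d=\infty$. Their derivation did not use the power form of the force spectrum.

\subsection{The critical dimensions}

Substitute (\ref{as1}) and (\ref{as2}) into (\ref{mom}) and (\ref{C}), and compare with (\ref{RG}). This gives our main result: {\it at $d=\infty$, to all orders in $y$,}
\begin{equation}
\Delta_{nl}=-\frac{n-l}{2}\,\zeta-\frac{n(n-1)}{2}\,h .
\label{main}
\end{equation}
Here $h=y/3+(\alpha-1)zb$, or explicitly
\begin{equation}
h=\frac{\alpha y}{3}+\frac{(1-\alpha)\,y^2}{6(6-y)}=\frac{y\,[\,y+3\alpha(4-y)\,]}{6(6-y)},
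\label{h}
\end{equation}
and $\zeta=z\mu$ is the positive root of
\begin{equation}
\zeta\,(3\zeta+6-y)\,(3\zeta+12-2y)=y\,(4-y)\,(6-y).
\label{zeta}
\end{equation}
For the model with $c_0=0$ and $u_0=w_0=1$, the relation $\ln|\langle F_{nl}\rangle|=-\Delta_{nl}\ln(\Lambda/m)+O(1)$ holds in the whole interval $0<y<4$.

The first three orders are
\begin{align}
\Delta_{nl}={}&-\frac y6\bigl[(n-l)+\alpha n(n-1)\bigr]+\frac{y^2}{72}\bigl[4(n-l)-(1-\alpha)n(n-1)\bigr]\nonumber\\
&-\frac{y^3}{432}\bigl[7(n-l)+(1-\alpha)n(n-1)\bigr]+O(y^4).
\label{series}
\end{align}
The root of (\ref{mu}) has a branch point at $b=-1/(3\sqrt3)$, that is, at $y\approx-1.29$. For $l<n$ the series therefore diverges long before the physical value $y=4$, although its sum is regular for $0\le y\le4$.

Omitting $U$ gives the dimensions $-n(n-1)h/2$ for the powers $\rho^n$ of the passive density. This extends the one-loop result of \cite{AK14} in the same way.

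\subsection{The incompressible fluid}\label{sec:inc}

For an incompressible fluid $\alpha=0$ and $L=0$, while ${\bf f}$ in (\ref{X}) is replaced with ${\bf f}-\boldsymbol\partial P$, where $P=-\partial^{-2}(\partial_iv_j\,\partial_jv_i)$. We show that the diagrams containing the pressure vanish at $d=\infty$.

A pressure insertion is proportional to the vector ${\bf Q}/Q^2$, where ${\bf Q}$ is the sum of the momenta of the nodes inside it. Insertions with ${\bf Q}\equiv0$ are absent. A contraction of another node with ${\bf Q}$ is a sum of contractions with the individual nodes, so the rules (R1)--(R3) still apply. Since $P$ is a scalar, every node inside an insertion has its parent inside it. Such a node therefore belongs to a component with a circuit.

Take an insertion that has no other insertion between it and a root. If it is itself the root of a chain, it cannot lie on a closed index loop, and the small factor at the tip is not compensated. Otherwise it is multiplied by ${\bf Q}\cdot{\bf k}$, where ${\bf k}$ belongs to a component with a root. This component differs from those of the nodes inside the insertion, so ${\bf Q}\cdot{\bf k}\to0$.

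Thus (\ref{R}) and (\ref{N}) are unchanged, and for the incompressible NS ensemble at $d=\infty$
\begin{equation}
\Delta_{nl}=-(n-l)\,\zeta/2 ,
\label{inc}
\end{equation}
with the same $\zeta$.

\subsection{Tests of the result}

(i) The first term of (\ref{series}) is the limit of the one-loop expression (\ref{oneloop}).

(ii) By Sec.~\ref{sec:inc}, Eq.~(\ref{omega}) must reproduce the correction exponent of the incompressible model. With $y=2\varepsilon$, its smaller root is
\begin{equation}
\omega=2\varepsilon+\frac23\varepsilon^2+\frac{10}9\varepsilon^3+\frac{56}{27}\varepsilon^4+\frac{340}{81}\varepsilon^5+\dots
\end{equation}
All five coefficients agree with the direct diagrammatic calculations \cite{A08,A24,A26}. (The rational continuation conjectured in \cite{A26} departs from this root in the sixth order.) We use this agreement only as a test of the summation of the trees.

(iii) For a tracer $\theta$ with the mean gradient ${\bf e}$, one has $\boldsymbol\partial\theta=\E[J(T)^{\top}]{\bf e}$. The ladders built from (\ref{J0}) are the iterations of (\ref{psi}), so $\langle(\boldsymbol\partial\theta)^2\rangle=\psi(\infty)=\nu_e/\nu$. This is the known exact balance between production and dissipation of tracer variance in an incompressible flow. It tests the ladder rule in all orders.

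(iv) The term $y^2/36$ in $h$ at $\alpha=0$ can be obtained from ordinary Eulerian perturbation theory. We have $C={\rm Var}\,\ell$, where $\ell=\E L$ obeys $(\nabla_t-\nu\partial^2)\ell=-\partial_iv_i$. In the lowest order,
\[
(\partial_t-\nu\partial^2)^2\,\ell=\partial_iv_j\,\partial_jv_i .
\]
At $d=\infty$ the source has the covariance $(2\nu^2)^{-1}\int_k\int_{k'}e^{-\nu Q^2|t|}$, with $Q^2=k^2+k'^2$. The time integrals give $3/(8\nu^4Q^8)$. With logarithmic accuracy,
\begin{equation}
C=\frac{3\hat g^2}{16}\int dk\,dk'\,\frac{k^3k'^3}{(k^2+k'^2)^4}=\frac{\hat g^2}{64}\ln\frac\Lambda m .
\end{equation}
At $\hat g_*=4y/3$ the coefficient is $y^2/36$, in agreement with (\ref{h}).

\section{Operator product expansion and the anomalous scaling}\label{sec:ope}

\subsection{Isotropic contributions}

According to (\ref{mom}), the even moments of $|{\bf B}|$ are those of a lognormal distribution, with the variance of $\ln|{\bf B}|$ equal to $C\simeq h\ln(\Lambda/m)$. The stretching contributes only a term linear in $n$. At $d=\infty$ all the intermittency comes from the change of volume.

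The OPE of \cite{AK15} expresses the equal-time correlation functions in the inertial range through $\Delta_{nl}$. It applies as long as the operators with derivatives give only corrections, which is the case for small $y$. With (\ref{main}), its leading terms are
\begin{equation}
\langle B_i({\bf x})B_i({\bf x}+{\bf r})\rangle\propto(mr)^{-\zeta-h},\qquad
\frac{\langle F_{n0}({\bf x})F_{n'0}({\bf x}+{\bf r})\rangle}{\langle F_{n0}\rangle\langle F_{n'0}\rangle}\propto(mr)^{-nn'h}.
\end{equation}

By (\ref{h}), $h>0$ for all $\alpha\ge0$ and $0<y<4$. In one loop, the nonlinear term of $\Delta_{nl}$ at $d=\infty$ is proportional to $\alpha$. In fact it is present for a purely solenoidal force as well, with $h=y^2/[6(6-y)]$. The reason is that the nonlinearity generates a divergence of the velocity. Comparison with (\ref{inc}) shows that the compressible regime with $\alpha=0$ and the incompressible regime, which have the same one-loop dimensions, differ from the second order on.

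The growth of intermittency with $\alpha$, found in \cite{AK15}, persists for all $y<4$:
\begin{equation}
\frac{\partial h}{\partial\alpha}=\frac{y(4-y)}{2(6-y)}>0 .
\end{equation}
However, this derivative vanishes at the physical value. As $y\to4$ we have $h\to4/3$ and $\zeta\simeq4-y$, so that
\begin{equation}
\Delta_{nl}\to-\tfrac23\,n(n-1).
\label{y4}
\end{equation}
The one-loop formula would give $-\frac23[(n-l)+\alpha n(n-1)]$ instead.

The limit (\ref{y4}) can also be derived directly for a force concentrated at $k\sim m$. In that case $\Phi(0)$ and $G(0)$ are finite, and the solution of (\ref{R}) has a limit as $\nu\to0$. So do $\nu_e$, $N$ and $\int\tau^2G\,d\tau$. Equations (\ref{mom}) and (\ref{C}) then give $\langle F_{nl}\rangle\propto\nu^{-n(n-1)/2}$. With the Kolmogorov relation $\Lambda\propto\nu^{-3/4}$, this is (\ref{y4}).

\subsection{Effects of large-scale anisotropy}

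The anisotropic sectors are equally spaced:
\begin{equation}
\Delta_{nl}-\Delta_{n0}=l\,\zeta/2>0,\qquad0<y<4 .
\end{equation}
Hence the hierarchy found in one loop holds for the summed exponents, and the contribution of the $l$th sector to the OPE is suppressed by $(mr)^{l\zeta/2}$.

The spacing is not monotonic in $y$. For $y=1,2,3$, Eq.~(\ref{zeta}) gives $\zeta\approx0.24$, $0.35$, $0.32$, and at $y=4$ the spacing vanishes. It does not depend on $\alpha$; the dependence found in \cite{AK15} is of relative order $1/d$.

The persistence of anisotropy is measured by the skewness
\begin{equation}
\frac{\langle({\bf e}\cdot{\bf B})\,B^2\rangle}{\langle B^2\rangle^{3/2}}\propto(\Lambda/m)^{(3h-\zeta)/2}.
\end{equation}
In one loop the exponent is $(3\alpha-1)y/6$, which is negative for $\alpha<1/3$. Equation (\ref{mu}) implies $\mu<b$, so $\zeta<y(4-y)/[2(6-y)]$, while $3h\ge y^2/[2(6-y)]$. For $y\ge2$ the skewness therefore grows with the Reynolds number at every $\alpha\ge0$.

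\section{Conclusion}\label{sec:conc}

We have summed the expansion in $y$ of the anomalous exponents of a magnetic field advected by a compressible NS flow, in the limit $d\to\infty$. The exponents (\ref{main}) consist of two parts. The stretching of field lines is described by a ladder and leads to the cubic equation (\ref{zeta}). The change of volume is described by a Fredholm determinant and leads to the rational function (\ref{h}).

The qualitative conclusions of \cite{AK15}, namely anomalous scaling, its growth with $\alpha$, and the ordering of the anisotropic sectors, hold for the summed exponents at $0<y<4$. The dependence on $\alpha$ and $l$ disappears at $y=4$.

The result has definite limits. It is the leading term in $1/d$ at fixed $n$ and $\alpha$, obtained by summing perturbation theory. It does not give the exponents at $d=3$, where (\ref{oneloop}) remains the available approximation.

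As a series in $y$, the result refers to the fixed point of the full model. At finite $y$ the moments have been derived for $c_0=0$ and $u_0=w_0=1$. We have not examined the stability of this regime with respect to $u$ and $w$ beyond small $y$, nor the dimensions of operators with derivatives. These questions and the $1/d$ correction, where deviations from lognormality can first appear, are left open.

\appendix

\section{Expansions of the inverse and of the determinant}\label{app:det}

Equation (\ref{J0}) is equivalent to $J''=AJ$ with $J(0)=1$ and $J'(T)=0$. Let $M$ solve the same equation with $M(T)=1$ and $M'(T)=0$, that is,
\begin{equation}
M(\tau)=1+\int_\tau^Tds\,(s-\tau)A(s)M(s).
\end{equation}
Then $J(\tau)=M(\tau)M(0)^{-1}$ and $U=M(0)$. Iteration gives (\ref{U}).

Equation (\ref{L}) is a case of the Jost--Pais (Gelfand--Yaglom) formula \cite{JP}; we recall the proof. Let $Y''=YA$ with $Y(0)=0$ and $Y'(0)=1$. Under a variation of $A$ one has $(Y\delta M'-Y'\delta M)'=Y\,\delta A\,M$. Integration gives $\delta M(0)=\int_0^TY\,\delta A\,M\,ds$, so
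\begin{equation}
\delta\ln\det M(0)=\int_0^Tds\,\Tr\bigl[M(s)M(0)^{-1}Y(s)\,\delta A(s)\bigr].
\label{var}
\end{equation}
For $s\ge s'$, the matrix $M(s)M(0)^{-1}Y(s')$ is the Green function of $-\partial_s^2+A$ with the Dirichlet condition at 0 and the Neumann condition at $T$. It is therefore the kernel of $(1+{\cal G}A)^{-1}{\cal G}$, where ${\cal G}$ has the kernel $\min(s,s')$.

The right-hand side of (\ref{var}) is thus $\delta\Tr\ln(1+{\cal G}A)$. Both logarithms vanish at $A=0$, so $L=-\ln\det M(0)=-\Tr\ln(1+{\cal G}A)$. This is (\ref{L}).

\section{Asymptotic behavior for $m\ll\Lambda$}\label{app:as}

We use the units $\nu=\Lambda=1$ and put $\tau_m=m^{-z}$. The IR cutoff multiplies $\Phi_0R^{-q}$ by $\chi=\Gamma(q,m^2R/2)/\Gamma(q)$, where $\Gamma(q,\cdot)$ is the incomplete gamma function. For small $m^2R$ one has $1-\chi=O((m^2R)^q)$, and the similar factor in $G$ is even closer to unity. The substitution $R=R_*\tau^ax$ turns (\ref{R}) into
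\begin{equation}
\ddot x+(2a-1)\dot x+a(a-1)\bigl(x-\chi\,x^{-q}\bigr)=0,
\label{osc}
\end{equation}
where the dots denote derivatives with respect to $\ln\tau$. Note that $a>1$ and $m^2R=R_*(\tau/\tau_m)^ax$.

Let first $m=0$. Since $R$ increases, integrating (\ref{R}) twice gives $R\ge\frac23\Phi_0\tau^3R^{-q}$. Hence $x$ is bounded away from zero. Equation (\ref{osc}) describes damped motion in a convex potential with a single minimum at $x=1$. Its energy decreases, so $(x,\dot x)\to(1,0)$. By (\ref{omega}), the approach is exponential in $\ln\tau$.

For small $m>0$, the solution enters a small neighborhood of this point at a time of order unity. As long as $\tau<\tau_1\equiv\delta\tau_m$, with a small fixed $\delta$, the term $1-\chi$ is a small perturbation of an exponentially stable equilibrium. Therefore, for some $\epsilon>0$,
\begin{equation}
|x-1|+|\dot x|+|\tau^3G-b|=O\bigl(\tau^{-\epsilon}+(\tau/\tau_m)^\epsilon\bigr),\qquad1<\tau<\tau_1 .
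\label{est}
\end{equation}

For $\tau>\tau_1$, convexity gives $m^2R\ge{\rm const}\cdot\tau/\tau_m$. So $\Phi$ and $G$ decay exponentially in $\tau/\tau_m$, and $R'$ changes by a bounded factor. The regions $\tau<1$ and $\tau>\tau_1$ contribute to $\int\tau^2G\,d\tau$ amounts bounded uniformly in $m$. Thus $\nu_e$ is of the order of $\tau_m^{a-1}=m^{-y/3}$, and (\ref{as1}) follows.

To prove (\ref{as2}), note that $N$, $-N'$ and $N''$ are positive by (\ref{N}). With the positive root of (\ref{mu}), define
\begin{equation}
S(\tau)=(\mu+1)(\mu+2)N-(\mu+2)\tau N'+\tau^2N'' .
\end{equation}
Then $S\ge2N$, and the equation $N'''=-2GN$ gives
\begin{equation}
-\tau S'=\mu S+2(\tau^3G-b)N .
\end{equation}
By (\ref{est}), the integral of $|\tau^3G-b|$ over $\ln\tau$ from $\tau=1$ to $\tau=\tau_1$ is bounded uniformly in $m$. Hence $\ln[S(1)/S(\tau_1)]=\mu\ln\tau_m+O(1)$. The value $S(\tau_1)$ is bounded from above and below, because $\int_{\tau_1}^\infty s^2G\,ds$ is bounded.

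It remains to compare $S(1)$ with $N(0)$. By (\ref{N}), each of $N(1)$, $-N'(1)$ and $N''(1)$ is at most $2N(0)$, so $S(1)\le{\rm const}\cdot N(0)$. Conversely,
\[
1+\int_1^\infty ds\,s^2GN=N(1)-N'(1)+\tfrac12N''(1)\le S(1),
\]
so that $N(\tau)\le S(1)+\int_\tau^1s^2GN\,ds$ for $\tau<1$. Gronwall's inequality gives $N(0)\le S(1)\exp\int_0^1s^2G\,ds$. Therefore $\ln N(0)=\mu\ln\tau_m+O(1)$, which is (\ref{as2}).

\end{document}
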